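\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,times,enumitem}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\DeclareMathOperator{\DF}{DF}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Supp}{Supp}
\title{Constant scalar curvature beyond the controlled K\"ahler cone}
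\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle
\begin{abstract}
We prove an explicit existence criterion for cscK metrics on blow-ups
of the projective plane. It is a Hilbert--Mumford condition on the
blown-up points, with multiplicities computed from the K\"ahler class,
and it is not perturbative. For any number of very general points, it
gives a cscK metric in every class of positive total scalar curvature
in which no exceptional curve has more than one twelfth of the total
exceptional area. On every del Pezzo surface of degree at most five, it
gives cscK metrics along the whole segment from the anticanonical class
towards the class of a line. For four points, the criterion is necessary
and sufficient on an explicit region of full dimension.
\end{abstract}
\tableofcontents

\section{Introduction}
Which K\"ahler classes on a rational surface contain a constant scalar
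curvature K\"ahler (cscK) metric? Li, Wang and Zheng \cite{LWZ} study
this question by Calabi flow in the controlled cone
\[
 c_1\cdot\Omega>0,\qquad 2(c_1\cdot\Omega)^2<3c_1^2\,\Omega^2.
\]
For polarizations in that cone, existence is now known to be equivalent
to K-polystability \cite{LW,ZZ}. In every K\"ahler class, existence of a
unique cscK metric is equivalent to uniform K-stability \cite{Tru}.
These theorems do not say which classes are stable. Moreover, the
controlled cone of the plane blown up at nine or more points is empty.

This paper has two aims. The first is to deduce uniform K-stability of a
blow-up of $\PP^2$ from a condition involving only one-parameter
subgroups of $PGL_3$. The second is to verify that condition on large
explicit sets of real classes, and to show that it can be sharp.
We begin with the setting.

Let $M$ be the blow-up of $\PP^2$ at distinct points $p_1,\dots,p_n$.
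Write $H$ for the class of a line and $E_j$ for the exceptional curves,
and put $\Omega_\lambda\coloneqq H-\sum_j\lambda_jE_j$ for
$\lambda\in\R^n$. We consider K\"ahler classes
\begin{equation}\label{eq:class}
 \Omega=\Omega_a,\qquad 0<a_j\leq\tfrac13.
\end{equation}
The corner $a_1=\dots=a_n=1/3$ is the anticanonical ray. The average
complex scalar curvature of $2\pi\Omega$ is
\[
 s\coloneqq\frac{2c_1(M)\cdot\Omega}{\Omega^2}
 =6-\frac{2}{\Omega^2}\sum_ja_j(1-3a_j)\leq6.
\]
With $Q(x)\coloneqq x^2(1-x)$, define the \emph{corrected weights}
$\gamma_j$ and the \emph{auxiliary multiplicities} $b_j\in[a_j,1/3]$ by
\begin{equation}\label{eq:weights}
 \gamma_j\coloneqq2a_j-sQ(a_j),\qquad (9-s)Q(b_j)=\gamma_j.
\end{equation}
There is exactly one such $b_j$. Indeed, $Q(x)$ and $2x-sQ(x)$ increase
strictly on $[0,1/3]$, and $2x-9Q(x)=x(1-3x)(2-3x)$ is nonnegative there
and vanishes at $1/3$.

Let $b$ be any vector with $\Omega_b$ K\"ahler. Let $R_m(b)$ be the
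space of ternary forms of degree $m$ with multiplicity at least $mb_j$
at each $p_j$. For a divisorial valuation $v$, let $A(v)$ be its log
discrepancy \emph{over $\PP^2$}, and put
\[
 S_b(v)\coloneqq\lim_{m\to\infty}
 \frac{\max\sum_iv(f_i)}{m\dim R_m(b)},
\]
where the maximum runs over bases $(f_i)$ of $R_m(b)$. A valuation $w$
is \emph{linear} if it is monomial in affine linear coordinates
$(\xi,\eta)$, with rational weights $w(\xi)=x$ and $w(\eta)=y$
satisfying $0\leq x\leq y$ and $y>0$. Then $A(w)=x+y$. Up to scale,
these valuations come from the one-parameter subgroups of $PGL_3$.

\begin{definition}\label{def:stable}
The vector $b$ is \emph{stable} for $p_1,\dots,p_n$ if $\Omega_b$ is
K\"ahler and there is $\delta>0$ such that
$S_b(w)\leq(\frac13-\delta)A(w)$ for every linear valuation $w$.
\end{definition}

This is the asymptotic Hilbert--Mumford condition for the points counted
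with multiplicities $mb_j$.

\begin{theorem}[Existence and sharpness on blow-ups of the plane]
\label{thm:main}
The following statements hold for real K\"ahler classes.
\begin{enumerate}[label=\textnormal{(\arabic*)}]
\item \textbf{\upshape The criterion.}
Let $\Omega$ be as in \eqref{eq:class}. If the vector $b$ defined by
\eqref{eq:weights} is stable, then $2\pi\Omega$ contains a unique cscK
metric.
\item \textbf{\upshape Many points.}
Let the points be very general, and let $a_j>0$ satisfy
\[
 \sum_ja_j<3,\qquad \max_ja_j\leq\frac1{12}\sum_ja_j.
\]
Then $\Omega_a$ is K\"ahler and $2\pi\Omega_a$ contains a cscK metric.
The first inequality says exactly that $c_1(M)\cdot\Omega_a>0$.
\item \textbf{\upshape Del Pezzo surfaces.}
Let $4\leq n\leq8$ and let $M$ be del Pezzo. Then
$2\pi(xH-\sum_jE_j)$ contains a cscK metric for every real $x\geq3$.
\item \textbf{\upshape Four points.}
Let $n=4$, with no three points collinear, and let
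$\frac13\geq a_1\geq a_2\geq a_3\geq a_4>0$. The inequality
\begin{equation}\label{eq:wall}
 2\gamma_1<\gamma_2+\gamma_3+\gamma_4
\end{equation}
is necessary for $2\pi\Omega_a$ to contain a cscK metric. It is
sufficient if also
\begin{equation}\label{eq:second}
 \gamma_1+\gamma_2<2\gamma_3+\gamma_4.
\end{equation}
In particular, if $3(\gamma_2-\gamma_3)\leq\gamma_4$, then a cscK metric
exists if and only if \eqref{eq:wall} holds.
\end{enumerate}
\end{theorem}

Part~(1) assumes no symmetry, no bound on the Calabi energy and no sign
for $c_1(M)^2$. In part~(2), the number $12$ cannot be replaced by any
number below $3$, by Stoppa's obstruction \cite{Sto}.

The theorem does not classify all cscK classes. We do not treat classes
with some $a_j>1/3$, nor four-point classes satisfying \eqref{eq:wall}
but not \eqref{eq:second}. We do not claim that $12$ is optimal.

\medskip
\noindent\textbf{Outline of proof.}
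We bound the Donaldson--Futaki invariant in the class $\Omega_a$ from
below by a Ding invariant in the different class $\Omega_b$. Unlike the
former, the latter is controlled by a single valuation.

\medskip
\noindent\emph{The usual comparison has a defect on the exceptional curves.}
A test configuration gives a concave path of nef classes on a blow-up of
$M$. In the anticanonical class, concavity yields the familiar
inequality between the Mabuchi and Ding invariants. For $a_j<1/3$, the
same computation leaves an error: the energy of the path along $E_j$.
This error cannot be bounded by the total energy.

\medskip
\noindent\emph{Enlarging the exceptional curves removes the defect.}
We restrict the test configuration to the classes $\Omega_\lambda$ with
$\lambda\geq a$. Adjunction on $E_j\cong\PP^1$ gives a differential
inequality in $\lambda$. Along one explicit path $\lambda(r)$, this
inequality cancels the error exactly and produces a monotone quantity.
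The path ends at $b$, which explains \eqref{eq:weights}.

\medskip
\noindent\emph{Only linear valuations remain.}
Every valuation centred at a point of $\PP^2$ has a best linear
approximation. Any further tangency is along a curve of degree at least
two. The centroid inequality for planar convex bodies shows that such
tangency cannot destabilize.

\medskip
\noindent\textbf{Application.}
On the four-point blow-up, \cite{LWZ} constructs cscK metrics in
$2\pi(xH-\sum E_j)$ for $3\leq x<8+10/\sqrt3$. The upper endpoint is the
boundary of the controlled cone. Part~(3) removes this endpoint and
extends the result to all del Pezzo surfaces of lower degree. Thus the
K\"ahler--Einstein metric is joined, through cscK classes, to the range
of arbitrarily small exceptional curves.

\medskip
\noindent\textbf{Relations to earlier work.}
The case $x=3$ of part~(3) is Tian's theorem \cite{Tian}, which we use
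in the proof of that part. Gluing constructions \cite{AP,RS} treat
exceptional curves below an unspecified size. Criteria based on the
$\alpha$- and $\delta$-invariants \cite{Der,Zh} give explicit classes,
notably on del Pezzo surfaces of degree at most two \cite{CM1}.
Obstructions obtained by degenerating along a $(-1)$-curve were studied
by Cheltsov and Martinez-Garcia \cite{CM2}. The necessity of
\eqref{eq:wall} is a calculation of that kind; the new point in part~(4)
is sufficiency.

Our analytic input is Trusiani's theorem \cite{Tru}, which builds on
\cite{CC,Li,MPWN}. Test curves are due to Ross and Witt Nystr\"om
\cite{RWN}, and Lemma~\ref{lem:curve} is a surface version of formulas
in \cite{Oda,BHJ,Xia}. Lemma~\ref{lem:radial} adapts the Mabuchi--Ding
comparison \cite{Ber}; its toric counterpart is the integration by parts
of Zhou and Zhu \cite{ZhouZhu}. The invariant $S_b$ follows
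\cite{Fuj,BJ}, and Definition~\ref{def:stable} is related to
K\"ahler--Einstein metrics with prescribed singularities \cite{TruKE}.
The use of flags follows Abban and Zhuang \cite{AZ}. To our knowledge,
the change of class and its monotone quantity are new.

\medskip
\noindent\textbf{Organization of the paper.}
Section~\ref{sec:prelim} converts test configurations into paths of
divisors. Section~\ref{sec:enlarge} constructs the monotone quantity.
Section~\ref{sec:linear} proves part~(1). Section~\ref{sec:stable}
proves parts~(2) and~(3), and Section~\ref{sec:four} proves part~(4).

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation and standard facts}
We omit pullbacks of $H$ and $\Omega_\lambda$ from the notation. Supports
are regarded as reduced divisors, and $x_+\coloneqq\max(x,0)$.
If $\Omega_b$ is K\"ahler and $0<\lambda_j\leq b_j$ for all $j$, then
$\Omega_\lambda$ is K\"ahler by the Nakai--Moishezon criterion.
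Every ternary form $f$ satisfies
\begin{equation}\label{eq:lct}
 v(f)\leq A(v)\deg f,
\end{equation}
since its multiplicities are at most its degree.

\smallskip
\noindent\emph{Zariski decomposition.}
Let $L$ be a big class on a smooth projective surface. There is a
smallest effective $\R$-divisor $Z$ such that $P=L-Z$ is nef. Its support
is negative definite and orthogonal to $P$. The volume of $L$ is $P^2$,
and its differential at $L$ is intersection with $2P$. On the big cone,
$P$ is locally piecewise linear in $L$ \cite{BKS}, and $\Vol^{1/2}$ is
concave \cite{LM}.

\smallskip
\noindent\emph{Okounkov bodies.}
Take a curve on a birational model of $\PP^2$ and a point at which both
are smooth. The associated rank-two valuation defines a planar convex
body for the series $R_m(b)$. Its area is $\Omega_b^2/2$, and its
centroid is the limit of the mean values of the valuation on $R_m(b)$,
divided by $m$ \cite{LM}. Any two filtrations of $R_m(b)$ have a common
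compatible basis.

\smallskip
\noindent\emph{The centroid inequality.}
If a nonconstant affine function has range $[\mu_0,\mu_1]$ on a planar
convex body, then its mean satisfies
\begin{equation}\label{eq:centroid}
 \bar\mu\leq\tfrac13\mu_0+\tfrac23\mu_1.
\end{equation}
Equality holds only for a triangle with a side at level $\mu_1$.

\subsection{Uniform stability for real classes}
A \emph{test configuration} will mean a smooth $\C^*$-equivariant
modification $\cX\to M\times\PP^1$, trivial away from the fibre over $0$,
together with a K\"ahler class $\cA=\Omega+\mathcal D$. Here $\mathcal D$
is an $\R$-divisor supported on $\cX_0$. Put
\[
 \DF\coloneqq\frac s3\cA^3+K_{\cX/\PP^1}\cdot\cA^2,\qquad
 J\coloneqq\Omega^2\cdot\cA-\frac13\cA^3.
\]
Neither number changes when a multiple of $\cX_0$ is added to $\cA$.
This $\DF$ is four times the one in \cite{LWZ}.

\begin{theorem}[Trusiani {\cite[Theorem~A]{Tru}}]\label{thm:ytd}
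The class $2\pi\Omega$ contains a unique cscK metric if and only if there
is $\varepsilon>0$ such that $\DF\geq\varepsilon J$ for every test
configuration.
\end{theorem}

\subsection{Test configurations as paths of divisors}

\begin{lemma}\label{lem:curve}
Suppose that $\Omega$ and $\mathcal D$ are rational. There are a
birational morphism $\pi:Y\to M$ from a smooth surface and effective
$\R$-divisors $N_t$ on $Y$, $0\leq t\leq T$, with the following
properties. We have $N_0=0$, the coefficients of $N_t$ are convex,
nondecreasing and piecewise linear, and $P_t\coloneqq\Omega-N_t$ is nef.
Moreover,
\begin{equation}\label{eq:curve}
 J=\int_0^T(\Omega^2-P_t^2)\,dt,\qquad
 \DF\geq\int_0^T\bigl(sP_t^2+2(K_Y+\Supp N_t)\cdot P_t\bigr)\,dt.
\end{equation}
\end{lemma}

\begin{proof}
\textit{Step 1. The divisors.}
Let $z$ be the coordinate on $\C\subset\PP^1$. For sufficiently divisible
$m$, the bundle $m\cA$ is generated over $\C$ by sections $z^{-i}f$ with
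$f\in H^0(M,m\Omega)$. Let $\mathfrak a_i$ be the base ideal of those $f$
for which $z^{-i}f$ is regular. After adding a multiple of $\cX_0$, we
have $\mathfrak a_0=\mathcal O_M$. Let $\mathfrak a_{mT}$ be the last
nonzero ideal. The fractional ideal
$\mathfrak I=\sum_{i=0}^{mT}z^{-i}\mathfrak a_i$ generates
$\mathcal O(m\mathcal D)$, and $\Omega^2\cdot\cA=T\Omega^2$.

Choose $Y$ so that $\mathfrak a_i\mathcal O_Y=\mathcal O_Y(-mB_i)$, with
all $B_i$ supported on a reduced simple normal crossings divisor $B$.
Each $\Omega-B_i$ is nef. Locally on $Y\times\C$, the ideal $\mathfrak I$
is monomial. Divide its Newton polyhedron by $m$, and let $t$ be minus
the $z$-coordinate. The slices at fixed $t$ have only finitely many edge
directions. After blowing up nodes of $B$, we may therefore assume that
every slice is a translated quadrant. Its vertex gives the local
coefficients of $N_t$.

Equivalently, $N_t$ is the coefficientwise minimum of the divisors
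$\mu B_i+(1-\mu)B_k$ with $0\leq\mu\leq1$ and $\mu i+(1-\mu)k=mt$.
Given a curve $C$, choose such a divisor $N'$ having the same coefficient
along $C$ as $N_t$. Then $P_t\cdot C\geq(\Omega-N')\cdot C\geq0$.
Thus $P_t$ is nef.

\textit{Step 2. The intersection numbers.}
For a normal model $\cY$, put
$K^{\log}\coloneqq K_{\cY/\PP^1}+\cY_{0,\mathrm{red}}-\cY_0$.
By the projection formula, $\cA^3$ and $K^{\log}\cdot\cA^2$ are the same
on all normal models to which $\cA$ descends. Also
$K_{\cX/\PP^1}\cdot\cA^2\geq K^{\log}\cdot\cA^2$.

Truncate the Newton polyhedra at height $t$. This defines classes $\cA_t$
on toroidal modifications of $Y\times\PP^1$, with $\cA_0=\Omega$ and
$\cA_T=\cA$. Between consecutive heights of vertices, the normal fans
are constant, and so is the modification $\cY$. The top facets correspond
to the strict transform $Y_0\cong Y$ of $Y\times\{0\}$. Hence
\[
 \frac{d}{dt}\cA_t=Y_0,\qquad \cA_t|_{Y_0}=P_t.
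\]
Since $\cY$ is toroidal, $K^{\log}$ is the pullback of $K_Y+B$ minus the
strict transform of $B\times\PP^1$. For a component $C$ of $B$, the strict
transform of $C\times\PP^1$ meets $Y_0$ in a curve exactly when
$C\not\subset\Supp N_t$. In that case the intersection is generically
transverse. Therefore
\[
 \frac d{dt}\cA_t^3=3P_t^2,\qquad
 \frac d{dt}\bigl(K^{\log}\cdot\cA_t^2\bigr)
 =2(K_Y+\Supp N_t)\cdot P_t.
\]
Both intersection numbers are continuous in $t$ and vanish at $t=0$.
Integration proves \eqref{eq:curve}.
\end{proof}

\section{Enlarging the exceptional curves}\label{sec:enlarge}

Fix $\Omega=\Omega_a$ as in \eqref{eq:class} and a path $N_t$ from
Lemma~\ref{lem:curve}. In this section $E_j$ denotes the strict transform
on $Y$, and $\pi^*E_j$ the total transform. We call $\lambda$
\emph{admissible} if $a_j\leq\lambda_j\leq1/3$ for all $j$ and
$\Omega_\lambda$ is K\"ahler.

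\subsection{Restriction to an auxiliary class}
Put
\[
 G_t\coloneqq N_t+\sum_ja_j\pi^*E_j=\sum_Cg_C(t)C,\qquad
 D_t\coloneqq\Supp G_t,\qquad g_j\coloneqq g_{E_j}.
\]
Thus $P_t=H-G_t$. Let $t_0$ be the largest $t\in[0,T]$ such that
\begin{equation}\label{eq:t0}
 3g_C(t)\leq A(C)\quad\text{for every prime divisor }C\subset Y.
\end{equation}
This condition holds at $t=0$, because $3a_j\leq1$ and
$K_{M/\PP^2}=\sum E_j$.

For admissible $\lambda$, set
\[
 W=W(t,\lambda)\coloneqq G_t+\sum_j(\lambda_j-g_j(t))_+E_j.
\]
Its support is $D_t$, and its coefficients are convex and nondecreasing
in $t$. If $H-W$ is big, let $H-W=P+Z$ be its Zariski decomposition.
Otherwise set $P=0$. Put $u_j\coloneqq P\cdot E_j$ if
$g_j(t)\leq\lambda_j$, and $u_j\coloneqq0$ otherwise.

In the big case we can write
\begin{equation}\label{eq:residual}
 P=\Omega_\lambda-R,\qquad R\coloneqq W+Z-\sum_j\lambda_j\pi^*E_j.
\end{equation}
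Since $-R$ is $\pi$-nef and $\pi_*R\geq0$, the negativity lemma gives
$R\geq0$. The divisor $W+Z$ is the smallest divisor $G\geq W$ with $H-G$
nef. Consequently $R$ is convex and nondecreasing in $t$, and $R=0$ at
$t=0$. Comparing coefficients also gives
\begin{equation}\label{eq:support}
 W-\sum_j\lambda_j\pi^*E_j\leq N_t.
\end{equation}

Define
\begin{align*}
 \cE(\lambda)&\coloneqq\frac12\int_0^TP^2\,dt-\frac{t_0}2\Omega_\lambda^2,\\
 \cK(\lambda)&\coloneqq\int_0^T(K_Y+D_t)\cdot P\,dt
                 -t_0\Bigl(2\sum_j\lambda_j-3\Bigr),\\
 e_j(\lambda)&\coloneqq\int_0^Tu_j\,dt-t_0\lambda_j.
\end{align*}
In each line we subtract $t_0$ times the value of the integrand at $t=0$.

For $\lambda=a$ and $t<T$, the class $P_t$ is big by concavity, so
$P=P_t$. A $\pi$-exceptional curve outside $\Supp N_t$ has degree zero
on $P_t$. Hence $(D_t-\Supp N_t)\cdot P_t=\sum u_j$, and
\eqref{eq:curve} becomes
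\begin{equation}\label{eq:DFJ}
 \frac12\DF\geq s\,\cE(a)+\cK(a)-\sum_je_j(a),\qquad
 J=(T-t_0)\Omega^2-2\cE(a).
\end{equation}

\subsection{Two inequalities in a fixed class}

\begin{lemma}\label{lem:radial}
For every admissible $\lambda$, we have
$\cK+9\cE\geq\sum_j(2-3\lambda_j)e_j$.
\end{lemma}

\begin{proof}
Let $t$ be a point at which $W$ is differentiable and $H-W$ is big.
Convexity and \eqref{eq:t0} show that
\[
 \sum_{C\subset D_t}A(C)C-3\bigl(W+(t_0-t)\partial_tW\bigr)
\]
is effective. If $g_j(t)\leq\lambda_j$, its coefficient along $E_j$ is
$2-3\lambda_j$. The class $K_Y+3H+D_t-\sum_{C\subset D_t}A(C)C$ is also
effective. Intersect both with the nef class $P$, and use
$P\cdot(H-W)=P^2$ and $\partial_t(P^2)=-2P\cdot\partial_tW$. This gives
\[
 (K_Y+D_t)\cdot P+3P^2+\tfrac32(t_0-t)\partial_t(P^2)
 \geq\sum_j(2-3\lambda_j)u_j.
\]
Integrate over the interval on which $H-W$ is big, and integrate the third
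term by parts. At the right endpoint either $P^2$ tends to zero or $t=T$,
so the boundary term there is nonpositive. Thus
\[
 \int_0^T\Bigl((K_Y+D_t)\cdot P+\tfrac92P^2
       -\sum_j(2-3\lambda_j)u_j\Bigr)dt\geq\tfrac32t_0\Omega_\lambda^2.
\]
The integrand equals $\frac32\Omega_\lambda^2$ at $t=0$, which proves the
lemma.
\end{proof}

The number $-\cE(\lambda)$ plays the role of a Ding invariant.

\begin{lemma}\label{lem:ding}
Let $\lambda$ be admissible. Suppose that
$S_\lambda(v)\leq(\frac13-\delta)A(v)$ for all divisorial valuations $v$,
where $\delta>0$. Then $-2\cE(\lambda)\geq\delta\,\Omega_\lambda^2(T-t_0)$.
\end{lemma}

\begin{proof}
If $t_0=T$, this follows from $P^2\leq\Omega_\lambda^2$. Otherwise there
is a curve $C$ such that $3g_C(t_0)=A(C)$ and the right derivative
$c=g_C'(t_0)$ is positive. By convexity, $g_C(t)\geq x_0+ct$, where
$x_0=A(C)/3-ct_0$. Since $H-G_T$ is nef, \eqref{eq:lct} gives
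$g_C(T)\leq A(C)$. Hence $c(T-t_0)\leq A(C)$.

Let $V(x)$ be the volume of the series
$\{f\in R_m(\lambda):\ord_Cf\geq mx\}$. Then $P^2\leq V(x_0+ct)$.
Also $V(x_0)=\Omega_\lambda^2$, since $x_0\leq g_C(0)$. Therefore
\[
 \int_0^TP^2\,dt\leq\frac1c\int_{x_0}^\infty V(x)\,dx
 =\Omega_\lambda^2\,\frac{S_\lambda(\ord_C)-x_0}{c}
 \leq\Omega_\lambda^2\Bigl(t_0-\frac{\delta A(C)}c\Bigr).
\]
This gives the assertion.
\end{proof}

\subsection{Variation of the class}
We use the following numerical form of adjunction.

\begin{lemma}\label{lem:adjunction}
Let $\Gamma$ be a reduced divisor on $Y$ with negative definiteintersection matrix. Let $E\not\subset\Gamma$ be a smooth rational curve,
and let $D\geq E$ be reduced. Let $\widehat E$ be the divisor orthogonal
to all components of $\Gamma$ such that $\widehat E-E$ is supported on
$\Gamma$. Suppose that there are $\nu$ distinct points of $E$, each lying
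on a component of $D$ not contained in $E\cup\Gamma$, or on a connected
component of $\Gamma$ that meets such a component. Then
$(K_Y+D)\cdot\widehat E\geq\nu-2$.
\end{lemma}

\begin{proof}
We may delete the components of $\Gamma$ from $D$. Contracting a
$(-1)$-curve of $\Gamma$ does not change $(K_Y+D)\cdot\widehat E$. We may
thus assume that $K_Y$ is nonnegative on the components of $\Gamma$, at
the cost of making $E$ singular. The $\nu$ points are now points of its
normalization.

Choose $\Theta$ supported on $\Gamma$ with $K_Y+D+\Theta$ orthogonal to
$\Gamma$. Negative definiteness gives $\Theta\geq0$. The image of each of
the $\nu$ points lies on $D-E$, or is joined to $D-E$ by a chain
$F=F_1+\dots+F_k$ of distinct curves of $\Gamma$. In the second case,
adjunction gives $(K_Y+D+F)\cdot F_i\geq-2+2=0$. The same inequality is
clear on the other components of $\Gamma$. Negative definiteness then
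gives $\Theta\geq F$. In either case the point contributes at least one
to $(D-E+\Theta)\cdot E$. Hence
\[
 (K_Y+D)\cdot\widehat E=(K_Y+E)\cdot E+(D-E+\Theta)\cdot E\geq-2+\nu.
 \qedhere
\]
\end{proof}

\begin{proposition}\label{prop:slice}
Let $\lambda(r)$ be a $C^1$ path of admissible vectors on a closed
interval. Suppose that each index $j$ is either \emph{moving}, with
$\dot\lambda_j>0$ throughout, or \emph{resting}, with
$\lambda_j\equiv a_j$. For every set $I$ of resting indices,
\[
 d\cE=-\sum_j\dot\lambda_je_j\,dr,\qquad
 d\Bigl(\cK-\sum_{k\in I}e_k\Bigr)
 \leq\sum_j\frac{2\dot\lambda_j}{\lambda_j}\,e_j\,dr,
\]
in the sense of increments over all closed subintervals.
\end{proposition}

\begin{proof}
The terms containing $t_0$ satisfy both relations with equality, so we
omit them. The first relation follows by differentiating the volume.
For the second, fix $t$. Let $D$ be obtained from $D_t$ by removing those
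$E_k$ with $k\in I$ and $g_k(t)=a_k$. Then $D$ is independent of $r$,
contains $\Supp N_t$ and all moving $E_j$, and satisfies
\[
 (K_Y+D)\cdot P=(K_Y+D_t)\cdot P-\sum_{k\in I}u_k.
\]

\textit{Step 1. The derivative while the class is big.}
Put $\Gamma=\Supp Z$. For almost every $r$, the derivative of $W+Z$ is
orthogonal to $\Gamma$, and agrees with that of $W$ outside $\Gamma$.
Hence
\[
 -\partial_rP=\sum_{E_j\not\subset\Supp R}\dot\lambda_j\widehat E_j.
\]
For a moving index in this sum, write $R|_{E_j}=\sum_q\psi_{j,q}\,q$.
Let $\nu_j$ be the number of points $q$ with $\psi_{j,q}>0$.

We claim that these points satisfy the hypothesis of
Lemma~\ref{lem:adjunction}. By \eqref{eq:support}, every component of $R$
outside $\Gamma$ lies in $D$. If the claim failed at $q$, the part $R_q$
of $R$ on the connected component of $\Gamma$ through $q$ would be nonzero
and disjoint from $R-R_q$. Since $P\cdot R_q=0$, we would have
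\[
 R_q^2=R\cdot R_q=\Omega_\lambda\cdot R_q\geq0,
\]
contradicting negative definiteness. The claim follows, and so
\begin{equation}\label{eq:derivative}
 \partial_r\bigl((K_Y+D)\cdot P\bigr)
 \leq\sum_{E_j\not\subset\Supp R}\dot\lambda_j(2-\nu_j).
\end{equation}

\textit{Step 2. Loss of bigness.}
Suppose that $H-W$ ceases to be big as $r$ increases to $r_*$. The classes
$W+Z$ increase and are bounded. Thus $P$ tends to a nef class $P_*$ with
$P_*^2=0$ and $(H-W)\cdot P_*=0$ at $r_*$. At $r_*$ the function
$(K_Y+D)\cdot P$ jumps to zero. We show that this jump is nonpositive.

Otherwise $(K_Y+D)\cdot P_*<0$, and so $K_Y\cdot P_*<0$. By the cone
theorem, $P_*$ is orthogonal to a $K_Y$-negative extremal curve. Contract
it if it is a $(-1)$-curve, and repeat. The Hodge index theorem then shows
that $P_*$ is a positive multiple of the fibre class $F$ of a
$\PP^1$-fibration. Since $K_Y\cdot F=-2$, we have $D\cdot F\leq1$.

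On the other hand, $(H-W)\cdot F>0$ for $r<r_*$. Hence $E_j\cdot F>0$ for
some moving $j$ with $g_j(t)<\lambda_j(r_*)$. Moreover, at $r_*$,
\[
 \Bigl(W-\sum_k\lambda_k\pi^*E_k\Bigr)\cdot F=\Omega_\lambda\cdot F>0.
\]
The divisor on the left has coefficient zero along $E_j$. By
\eqref{eq:support}, a second component of $D$ meets $F$. This contradicts
$D\cdot F\leq1$.

\textit{Step 3. Integration in $t$.}
Fix $r$ and a moving index $j$. The values of $t$ for which $H-W$ is big
and $E_j\not\subset\Supp R$ form an interval starting at $0$. Outside it
$u_j=0$, and on it $u_j=\lambda_j-\sum_q\psi_{j,q}\geq0$. Each
$\psi_{j,q}$ is convex in $t$, vanishes at $t=0$, and takes values in
$[0,\lambda_j]$. Therefore
$\int\psi_{j,q}\,dt\leq\frac12\lambda_j\,|\{t:\psi_{j,q}>0\}|$.
Summing over $q$ gives, on this interval,
\[
 \int(2-\nu_j)\,dt\leq\frac2{\lambda_j}\int u_j\,dt.
\]
Integrate \eqref{eq:derivative} in $r$, use Step~2, and then integrate in
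$t$. This proves the proposition.
\end{proof}

\subsection{The monotone quantity}
For $\sigma\leq6$, define $b^\sigma_j\in[a_j,1/3]$ by \eqref{eq:weights}
with $\sigma$ in place of $s$. If all $a_j=1/3$, we allow any $\sigma<9$
and put $b^\sigma=a$.

\begin{proposition}\label{prop:monotone}
If $\Omega_{b^\sigma}$ is K\"ahler, then
\[
 \sigma\cE(a)+\cK(a)-\sum_je_j(a)\geq-(9-\sigma)\,\cE(b^\sigma).
\]
\end{proposition}

\begin{proof}
\textit{Step 1. The path.}
Put $r_j=1/(2-3a_j)\leq1$. For $a_j<1/3$ and $x\in[a_j,b_j^\sigma]$, set
\[
 \rho_j(x)\coloneqq
 1-\frac{(9-\sigma)\bigl(Q(b_j^\sigma)-Q(x)\bigr)}{x(2-3x)^2}\leq1.
\]
The defining equation for $b_j^\sigma$ gives $\rho_j(a_j)=r_j$, and clearly
$\rho_j(b_j^\sigma)=1$. Differentiation gives
\[
 x(2-3x)\rho_j'=(1-\rho_j)(2-\sigma x)+\rho_j\,x(9-\sigma).
\]
The right side is positive when $0<\rho_j\leq1$, so $\rho_j$ is strictly
increasing. Let $\lambda_j(r)=a_j$ for $0\leq r\leq r_j$, and let
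$\lambda_j$ be the inverse of $\rho_j$ for $r_j\leq r\leq1$. If
$a_j=1/3$, the coordinate rests throughout. This is an admissible path
from $a$ to $b^\sigma$. Each moving coordinate satisfies
\begin{equation}\label{eq:ode}
 \dot\lambda_j\Bigl(\frac{2(1-r)}{\lambda_j}+9r-\sigma\Bigr)=2-3\lambda_j.
\end{equation}

\textit{Step 2. Monotonicity.}
Put $c_k(r)=(1-r(2-3a_k))_+$. Then $0\leq c_k\leq1-r$, and $c_k=0$ when
$k$ is moving. Along the path, consider
\[
 \Psi(r)\coloneqq(1-r)\cK-\sum_kc_k(r)e_k+(\sigma-9r)\cE.
\]
We work on each interval between consecutive points of
$\{0,1,r_1,\dots,r_n\}$. By Proposition~\ref{prop:slice}, all the
functions involved have bounded variation. Taking convex combinations
over the sets $I$ in that proposition, we obtain
\[
 (1-r)\,d\cK-\sum_kc_k\,de_k
 \leq(1-r)\sum_j\frac{2\dot\lambda_j}{\lambda_j}e_j\,dr.
\]
Consequently $d\Psi$ is at most $dr$ times
\[
 -\cK-9\cE+\sum_{k\text{ resting}}(2-3a_k)e_k
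 +\sum_{j\text{ moving}}\dot\lambda_j
   \Bigl(\frac{2(1-r)}{\lambda_j}+9r-\sigma\Bigr)e_j.
\]
By \eqref{eq:ode} this equals $-\cK-9\cE+\sum_j(2-3\lambda_j)e_j$, which
is nonpositive by Lemma~\ref{lem:radial}. Hence $\Psi(0)\geq\Psi(1)$.
This is the required inequality.
\end{proof}

\section{Linear valuations and the existence criterion}\label{sec:linear}

\begin{proposition}\label{prop:linear}
If $b$ is stable, there is $\delta>0$ such that
$S_{b'}(v)\leq(\frac13-\delta)A(v)$ for all divisorial valuations $v$ and
all $b'$ sufficiently close to $b$.
\end{proposition}

\begin{proof}
If $b'\leq b$ coordinatewise, then $R_m(b)\subset R_m(b')$, and
\eqref{eq:lct} gives
\begin{equation}\label{eq:continuity}
 0\leq\Omega_{b'}^2S_{b'}(v)-\Omega_b^2S_b(v)
 \leq(\Omega_{b'}^2-\Omega_b^2)A(v).
\end{equation}
Thus $S_b(v)/A(v)$ is continuous in $b$, uniformly in $v$, and it suffices
to treat $b'=b$. The valuation of a plane curve is dominated by monomial
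valuations at a general point of the curve, whose log discrepancies tend
to one. We may therefore assume that $v$ is centred at a point $p$.

\textit{Step 1. The best linear approximation.}
Choose affine linear coordinates at $p$ such that
$x=v(\xi)=v(\mathfrak m_p)$ and $y=v(\eta)$ is as large as possible.
Rescale $v$ so that $x$ and $y$ are coprime integers. Let $w$ be the linear
valuation with these weights, and let $E$ be the exceptional curve of the
corresponding weighted blow-up $Y'$. Suppose that $v\neq w$. Then $v(E)=1$,
and $v$ is centred at a smooth point $q\in E$ of $Y'$, given by
$\eta^x=c\,\xi^y$ with $c\neq0$. Maximality of $y$ excludes $x=y=1$, so
$y\geq2$ and $y>x$.

For a form $f$, let $\widetilde f$ be its strict transform, and put
$\mu(f)=\ord_q(\widetilde f|_E)$. This is the multiplicity of
$\eta^x-c\,\xi^y$ in the $w$-initial part of $f$. The log discrepancy of
$v$ over the pair $(Y',E)$ is $A(v)-A(w)\geq0$. Inversion of adjunction
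\cite[Theorem~5.50]{KM} therefore gives
\[
 v(f)\leq w(f)+\mu(f)\bigl(A(v)-A(w)\bigr).
\]
Apply this to bases of $R_m(b)$ compatible with both $v$ and $(w,\mu)$.
We obtain
\begin{equation}\label{eq:refine}
 S_b(v)\leq S_b(w)+\bar\mu\bigl(A(v)-A(w)\bigr),
\end{equation}
where $\bar\mu$ is the mean of $\mu$ on the Okounkov body $\Delta$ of
$(w,\mu)$.

\textit{Step 2. A uniform bound for $\bar\mu$.}
We have $\mu(f)\leq\deg f/y$. Since $\Omega_b$ is ample, a general member
of $R_m(b)$ has a power of $\xi$ as its initial part, for large $m$.
Thus the range of $\mu$ on $\Delta$ starts at $0$ and ends at or before
$1/y$. For $y\geq3$, inequality \eqref{eq:centroid} gives
$\bar\mu\leq2/9$.

For $(x,y)=(1,2)$, the body lies in the triangle with vertices $(0,0)$,
$(2,0)$ and $(1,\frac12)$. Only one point of this triangle has
$\mu=\frac12$, so \eqref{eq:centroid} gives $\bar\mu<1/3$. The convex
subsets of this triangle that meet $\{\mu=0\}$ and have area
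$\Omega_b^2/2$ form a compact family, on which the centroid is continuous.
Hence $\bar\mu\leq\frac13-\delta'$ with $\delta'>0$ independent of $v$.
Stability and \eqref{eq:refine} complete the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(1)]
Choose $\sigma>s$ close to $s$. We take $\sigma<6$ unless all $a_j=1/3$,
which is the only case with $s=6$. By Proposition~\ref{prop:linear},
Lemma~\ref{lem:ding} applies to $b^\sigma$ with a constant $\delta$
independent of $\sigma$. We may thus also require
\begin{equation}\label{eq:sigma}
 (9-\sigma)\,\delta\,\Omega_{b^\sigma}^2>(\sigma-s)\Omega^2.
\end{equation}
Suppose first that $\Omega$ and $\mathcal D$ are rational. By
\eqref{eq:DFJ}, Proposition~\ref{prop:monotone} and Lemma~\ref{lem:ding},
\begin{align*}
 \DF&\geq-2(\sigma-s)\cE(a)-2(9-\sigma)\cE(b^\sigma)\\
 &\geq(\sigma-s)\bigl(J-(T-t_0)\Omega^2\bigr)
      +(9-\sigma)\,\delta\,\Omega_{b^\sigma}^2(T-t_0)
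 \geq(\sigma-s)J.
\end{align*}
For a general test configuration, approximate $a$ and $\mathcal D$ by
rational data on the same $\cX$, leaving rational coordinates of $a$
unchanged. The class remains K\"ahler, and \eqref{eq:sigma} persists with
the same $\sigma$ and $\delta$. Passing to the limit gives
$\DF\geq(\sigma-s)J$ again. Theorem~\ref{thm:ytd} now applies.
\end{proof}

\section{Stable configurations}\label{sec:stable}

\subsection{Decreasing the multiplicities}
Let $w$ be linear with weights $(x,y)$. Let $p$ be the origin of its
coordinates and $\ell=\{\eta=0\}$. Put $\Sigma=\sum b_j^2$. Let $\Sigma_p$
and $\Sigma_\ell$ be the parts of this sum with $p_j=p$ and $p_j\in\ell$,
respectively. Define
\[
 \beta_b(w)\coloneqq\Omega_b^2\bigl(\tfrac13A(w)-S_b(w)\bigr),\qquad
 \chi_b(w)\coloneqq x\bigl(\tfrac13\Sigma-\Sigma_p\bigr)
   +(y-x)\bigl(\tfrac23\Sigma-\Sigma_\ell\bigr).
\]
The second number is the Chow weight of the points with weights $b_j^2$.

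\begin{lemma}\label{lem:scale}
If $\Omega_b$ is K\"ahler and $0<r<1$, then
\[
 \beta_{rb}(w)\geq r^3\beta_b(w)+r^2(1-r)\chi_b(w).
\]
In particular, suppose that $\beta_b\geq0$, that no three points are
collinear, and that $\Sigma>3\max b_j^2$. Then $rb$ is stable.
\end{lemma}

\begin{proof}
By \eqref{eq:continuity} we may take $b$ and $r$ rational. Let $m$ be large
and divisible. Let $\mathcal Z$ be the scheme of the points $p_j$ with
multiplicities $mb_j$. Its length at $p_j$ is $N_j\sim m^2b_j^2/2$; put
$N=\sum N_j$. For $k\geq m$, forms of degree $k$ surject onto
$\mathcal O_{\mathcal Z}$.

Give the homogeneous coordinates $\xi_0,\xi_1,\xi_2$ the weights $0,x,y$.
Let $\mu_k$ be the largest total weight of $N$ monomials of degree $k$
that map to a basis of $\mathcal O_{\mathcal Z}$. The complementary
monomials compute the total $w$-weight of the forms vanishing on
$\mathcal Z$. The mean weight of all monomials of degree $k$ is $kA(w)/3$.
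With $k=m/r$, we therefore have
\begin{equation}\label{eq:hilbert}
 \beta_{rb}(w)=\lim_{m\to\infty}\frac2{k^3}
 \Bigl(\mu_k-\tfrac13kNA(w)\Bigr),
\end{equation}
and this also holds for $r=1$.

Let $\theta_j$ be the largest weight of a coordinate not vanishing at
$p_j$. Multiplication by $\Lambda=\sum c_i\xi_i$ on
$\mathcal O_{\mathcal Z}$ has determinant $\prod\Lambda(p_j)^{N_j}$.
As a polynomial in the $c_i$, it contains a monomial of weight
$\sum N_j\theta_j$. Multiply an optimal basis by $\Lambda$ and expand the
determinant multilinearly. This gives $\mu_{k+1}\geq\mu_k+\sum N_j\theta_j$.
Iterate from $m$ to $m/r$, and use
$\sum b_j^2(\theta_j-A(w)/3)=\chi_b(w)$. The inequality follows from
\eqref{eq:hilbert}. Under the last hypotheses, $\chi_b(w)/A(w)$ has a
positive lower bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(3)]
Here all $a_j=1/x$. By Tian's theorem \cite{Tian}, $M$ is
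K\"ahler--Einstein. This settles $x=3$ and shows that $M$ is K-semistable.
By \cite{Fuj}, the expected vanishing order of $-K_M$ along $v$ is at most
the log discrepancy over $M$, which is $A(v)-v(\sum E_j)$. For
$b^*=(\frac13,\dots,\frac13)$, this says exactly that
$S_{b^*}(v)\leq A(v)/3$. If $x>3$, then $b=rb^*$ with $0<r<1$.
Since $n\geq4$, Lemma~\ref{lem:scale} shows that $b$ is stable.
Apply part~(1).
\end{proof}

\begin{remark}
Suppose that $\chi_b(w)\geq\mu\Sigma A(w)$ for all $w$, with $\mu>0$.
Then $b$ is stable whenever $\sum b_j<3\mu/(1+3\mu)$. Indeed, choose $r$
between these two numbers. The class $\Omega_{b/r}$ is K\"ahler, and
\eqref{eq:hilbert} gives $\beta_{b/r}\geq-\Sigma A/(3r^2)$. Now apply
Lemma~\ref{lem:scale}. This gives an explicit form of the Arezzo--Pacard
theorem for Chow-stable points in $\PP^2$, independent of the distances
between the points.
\end{remark}

\subsection{Estimates along flags}
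Fix a flag $p\in\ell$ and coordinates as above. Among the monomials
$\eta^k\xi^i$ occurring in a form, we select one in either of two ways.
The \emph{line order} first minimizes $k$ and then $i$. The
\emph{point order} first minimizes $h\coloneqq k+i$ and then $k$.
Each order defines an Okounkov body inside the triangle
$\{0\leq k\leq h\leq1\}$.

For the selected monomial, $w(f)\leq xh+(y-x)k$. If $(\bar h,\bar k)$ is
the centroid of either body, compatible bases therefore give
\begin{equation}\label{eq:flag}
 \tfrac13A(w)-S_b(w)\geq
 x\bigl(\tfrac23-\bar h\bigr)+(y-x)\bigl(\tfrac13-\bar k\bigr).
\end{equation}
For the line order, $\bar k=S_b(\ord_\ell)$. If $\widetilde\ell\subset M$
is the strict transform, concavity of $\Vol^{1/2}$ gives
\begin{equation}\label{eq:line}
 S_b(\ord_\ell)
 =\frac1{\Omega_b^2}\int_0^\infty\Vol(\Omega_b-t\widetilde\ell)\,dt
 \leq\frac1{\Omega_b^2}\int_0^\infty\Omega_b^2
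   \Bigl(1-t\,\frac{\Omega_b\cdot\widetilde\ell}{\Omega_b^2}\Bigr)_+^2dt
 =\frac{\Omega_b^2}{3\,\Omega_b\cdot\widetilde\ell}.
\end{equation}

\begin{lemma}\label{lem:away}
If $\Omega_b$ is K\"ahler, there is $\delta>0$ such that
$\bar h\leq\frac23-\delta$ for the line order of every flag with
$p\notin\{p_1,\dots,p_n\}$.
\end{lemma}

\begin{proof}
The curves $\widetilde\ell$ lie in finitely many classes. Hence
$\Omega_b-\varepsilon\widetilde\ell$ is ample for some $\varepsilon>0$
independent of $\ell$. After decreasing $\varepsilon$, every body in
question contains the points $(k,i)=(0,0)$, $(\varepsilon,0)$ and
$(0,\varepsilon)$. By \eqref{eq:centroid}, any convex subset of the
triangle containing these points has $\bar h\leq2/3$. Equality holds only
for the whole triangle. Our bodies have the fixed area
$\Omega_b^2/2<1/2$, so compactness gives a uniform gap.
\end{proof}

\begin{proposition}\label{prop:small}
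Suppose that no three points are collinear, that $\Omega_b$ is K\"ahler,
that all $b_j\leq1/3$, and that $\Omega_b^2\leq1/9$. Then $b$ is stable.
\end{proposition}

\begin{proof}
Since $\Omega_b\cdot\widetilde\ell\geq1/3$, inequality \eqref{eq:line}
gives $S_b(\ord_\ell)\leq1/9$ for every line. By Lemma~\ref{lem:away} and
\eqref{eq:flag}, it remains to treat $p=p_j$.

For the line order, the range of $h$ starts at $b_j$. Thus
\eqref{eq:centroid} gives $\bar h\leq(2+b_j)/3$, and
\begin{equation}\label{eq:first-order}
 \tfrac13A(w)-S_b(w)\geq-\tfrac13b_jx+\tfrac29(y-x).
\end{equation}

For the point order, let $[b_j,b_j+d]$ be the range of $h$. The slice at
$h=b_j$ has length $\Omega_b\cdot E_j=b_j$, and slice length is concave
in $h$. Replace the slice length by the affine function with the same
initial value and the same integral. The difference is first nonnegative
and then nonpositive, so the replacement does not decrease $\bar h$. Hence
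\[
 \bar h\leq b_j+\frac23d-\frac{b_jd^2}{3\Omega_b^2}
 \leq b_j+\frac23d-3b_jd^2\leq\frac23(1-b_j).
\]
The last inequality is affine in $b_j$. It reads $d\leq1$ at $b_j=0$ and
$(d-\frac13)^2\geq0$ at $b_j=1/3$. Since $\bar k\leq\bar h\leq2/3$, we get
\begin{equation}\label{eq:second-order}
 \tfrac13A(w)-S_b(w)\geq\tfrac23b_jx-\tfrac13(y-x).
\end{equation}
Seven times \eqref{eq:first-order} plus four times \eqref{eq:second-order}
has right side $\frac13b_jx+\frac29(y-x)$. This proves stability.
\end{proof}

\subsection{Very general points}

\begin{lemma}\label{lem:ample}
For very general points, $\Omega_b$ is K\"ahler whenever $0<b_j\leq1/3$
and $\sum b_j^2<16/17$.
\end{lemma}

\begin{proof}
We have $\Omega_b^2>0$ and $\Omega_b\cdot E_j>0$. Consider an irreducible
plane curve of degree $d$ with multiplicities $m_j$. We must show that
$\sum b_jm_j<d$.

If the curve contains at most nine of the points, intersection with a
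smooth cubic through nine points gives $\sum m_j\leq3d$. The inequality is
strict if it contains at most eight. Since at most eight of the $b_j$
equal $1/3$, the claim follows in this case.

Otherwise $d\geq4$. Let $m$ be the smallest positive multiplicity. Xu's
inequality \cite[Lemma~1]{Xu} states that $\sum m_j^2\leq d^2+m$. In
particular $d^2\geq10m^2-m$, and so $m\leq d^2/16$ for every $m\geq1$.
Thus $\sum m_j^2\leq17d^2/16$, and Cauchy--Schwarz finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(2)]
Let $a_1$ be the largest weight. Then $a_1<1/4$ and $\sum a_j^2<3/4$, so
$\Omega_a$ is K\"ahler by Lemma~\ref{lem:ample}. Also $s>0$.
The definition of $s$ gives $\sum\gamma_j=6-s+s\sum a_j^3$. Since
$\sum a_j^3<1/3$, we obtain $\sum Q(b_j)\leq2/3$. The ratio
$\gamma_j/a_j=2-sa_j(1-a_j)$ is smallest for $j=1$. Hence
\[
 12\,Q(b_1)\leq\sum_jQ(b_j)\leq\tfrac23.
\]
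As $Q(7/24)>1/18$, we have $b_j\leq b_1<7/24$. It follows that
\[
 8b_1^2\leq12\,Q(b_1)\leq\sum_jb_j^2<\tfrac{24}{17}\cdot\tfrac23=\tfrac{16}{17}.
\]
If $\sum b_j^2\geq8/9$, then $b$ is stable by Lemma~\ref{lem:ample} and
Proposition~\ref{prop:small}. Otherwise write $b=rb^*$ with $r<1$ and
$\sum(b_j^*)^2=8/9$. Then $b_1^*\leq1/3$, so $b^*$ is stable for the same
reasons. Lemma~\ref{lem:scale} shows that $b$ is stable. In both cases
part~(1) applies.
\end{proof}

\section{The four-point blow-up}\label{sec:four}

Let $n=4$, with no three points collinear. Then $M$ is the quintic del
Pezzo surface, and its effective cone is spanned by the curves $E_j$ and
$L_{jk}=H-E_j-E_k$. Every $\Omega_b$ with $0<b_j\leq1/3$ is K\"ahler.
Put $Q_j=Q(b_j)=\gamma_j/(9-s)$. These numbers are ordered as the $a_j$
are.

\begin{proof}[Proof of Theorem~\ref{thm:main}(4)]
\textit{Step 1. The Okounkov bodies at a blown-up point.}
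Fix an index $c$, a line $\ell\ni p_c$, and the point order. For $j\neq c$
put $\psi_j(h)=(h-1+b_j)_+$. For $b_c\leq h<1$, the negative part of
$H-hE_c-\sum_{j\neq c}b_jE_j$ is $\sum_{j\neq c}\psi_j(h)L_{cj}$. Indeed,
the remaining class is orthogonal to the curves that occur, and is
nonnegative on all ten $(-1)$-curves because $\sum_{j\neq c}b_j\leq1$.
By \cite[Theorem~6.4]{LM}, the body is
\[
 \Delta=\Bigl\{b_c\leq h\leq1,\quad
 \sum_{j\neq c,\ p_j\in\ell}\psi_j(h)\leq k\leq
 h-\sum_{p_j\notin\ell}\psi_j(h)\Bigr\}.
\]
The full triangle has centroid $(\frac23,\frac13)$. Integrating over the
removed regions gives
\begin{align}
 6\int_\Delta\bigl(\tfrac23-h\bigr)&=\sum_{j\neq c}Q_j-2Q_c,
 \label{eq:hmoment}\\
 6\int_\Delta\bigl(\tfrac13-k\bigr)&=
 2\sum_{p_j\notin\ell}Q_j-\sum_{p_j\in\ell}Q_j
 -6\sum_{\substack{i<j\\p_i,p_j\notin\ell}}\int_0^1\psi_i\psi_j\,dh.
 \label{eq:kmoment}
\end{align}
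For $i<j$ we have $b_j\leq b_i\leq1/3$, and therefore
\[
 6\int_0^1\psi_i\psi_j\,dh=b_j^2(3b_i-b_j)\leq Q_j.
\]

\textit{Step 2. Sufficiency.}
Assume \eqref{eq:wall} and \eqref{eq:second}. The first makes
\eqref{eq:hmoment} positive for every $c$. If $\ell$ contains two of the
points, \eqref{eq:kmoment} is at least $2Q_3+Q_4-Q_1-Q_2$. This is positive
by \eqref{eq:second}. If $\ell$ contains only $p_c$, it is at least
$2Q_2+Q_3-Q_1$, which is positive by \eqref{eq:wall}.

By \eqref{eq:flag}, the stability inequality holds uniformly for all flags
based at some $p_c$. Taking $x=0$, we see that $S_b(\ord_\ell)$ is uniformly
below $1/3$ for lines through a blown-up point. For the other lines,
\eqref{eq:line} gives $S_b(\ord_\ell)\leq\Omega_b^2/3<1/3$.
Lemma~\ref{lem:away} and \eqref{eq:flag} now treat all remaining flags.
Thus $b$ is stable, and part~(1) gives a cscK metric.

\textit{Step 3. Necessity.}
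If $a_2=a_3=a_4=1/3$, then \eqref{eq:wall} holds and there is nothing to
prove. So assume $a_2+a_3+a_4<1$. A one-parameter subgroup of $PGL_3$
projects $p_2,p_3,p_4$ from $p_1$ to three distinct points of a line.
Blowing up the moving points gives a smooth degeneration of $M$, on whose
central fibre $\Omega_a$ is K\"ahler. The weight of a form is its
multiplicity at $p_1$.

For rational $a$ and divisible $m$, the sections of degree $m$ and weight
$mh$ on the central fibre form a space of dimension $m\varphi(h)+1$, where
\[
 \varphi(h)=h-\sum_{j\geq2}(h-1+a_j)_+,\qquad a_1\leq h\leq1.
\]
Shift the weights by $-2m/3$, which does not affect $\DF$. The
Euler--Maclaurin formula for the dimension and the total weight gives
\[
 \frac12\DF=s\int_{a_1}^1\bigl(h-\tfrac23\bigr)\varphi\,dh
 -2\int_{a_1}^1\bigl(h-\tfrac23\bigr)dh
 -\bigl(a_1-\tfrac23\bigr)\varphi(a_1)-\tfrac13\varphi(1).
\]
The first integral is computed by \eqref{eq:hmoment} with $a$ in place of
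$b$. The other three terms add up to $\frac13(a_2+a_3+a_4-2a_1)$. Hence
\[
 \DF=\tfrac13(\gamma_2+\gamma_3+\gamma_4-2\gamma_1).
\]
By continuity this holds for real $a$ as well.

The surface $M$ has no nonzero holomorphic vector fields, so a cscK metric
in $2\pi\Omega_a$ is unique \cite{BB}. On a smooth model dominating
$M\times\PP^1$, our degeneration is a limit of K\"ahler test configurations,
up to a multiple of the central fibre. It has $J>0$ because its weights are
not constant. If a cscK metric exists, Theorem~\ref{thm:ytd} therefore
gives $\DF>0$. This is \eqref{eq:wall}.

Finally, if $3(\gamma_2-\gamma_3)\leq\gamma_4$, then \eqref{eq:wall} implies
\[
 \gamma_1+\gamma_2<\tfrac12(3\gamma_2+\gamma_3+\gamma_4)\leq2\gamma_3+\gamma_4.
\]
So \eqref{eq:second} is automatic in that region, and \eqref{eq:wall} is
both necessary and sufficient.
\end{proof}

\end{document}
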